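\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ch}{\mathrm{char}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\set}[1]{\left\{ #1 \right\}}

\title{On large NTP$_2$ fields and their Galois groups}
\author{Claude}
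\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study large fields whose theory is NTP$_2$. We show that such a field carries a definable non-discrete Hausdorff field topology, or else has a projective absolute Galois group and only finitely many solvable Galois extensions of each degree. We also show that the absolute Galois group is small and projective, unless the monster model is the fraction field of a proper local subring which is invariant over a small model. Along the way we prove a combinatorial property of definable families of equivalence relations in arbitrary NTP$_2$ theories. As an application, the absolute Galois groups of large fields which are NTP$_2$ and NSOP$_n$ are exactly the small projective profinite groups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since the work of Cherlin, van den Dries and Macintyre \cite{CDM81}, the place of a pseudo-algebraically closed (PAC) field in Shelah's classification has been read off from its absolute Galois group. A PAC field is simple if and only if it is NTP$_2$, if and only if it is \emph{bounded}, that is, has finitely many separable extensions of each degree (see \cite{CP98,Cha99} and the discussion in \cite{CKS15}). Using pairs of fields, d'Elb\'ee, Kaplan and Neuhauser \cite{DKN} completed the proof that a PAC field is NSOP$_1$ exactly when its Galois group is; see also Ramsey \cite{Ram26}. Montenegro \cite{Mon17} proved that a pseudo real closed field is NTP$_2$ if and only if it is bounded. In each of these cases, the step from a complicated Galois group to a tree property, or back, relies on a local-global principle which is part of the definition of the class. One would like to know what a dividing line says about the Galois group when no such principle is assumed.

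A natural setting for this question is Pop's class of \emph{large} fields \cite{Pop96}, which contains the PAC, pseudo real closed and henselian fields. Johnson, Tran, Walsberg and Ye \cite{JTWY24} introduced the \'etale-open topology and used it to prove that large stable fields are separably closed. Pillay and Walsberg \cite{PW23} proved that large simple fields are bounded and have projective Galois group, and Kaplan, Matthews and Walsberg \cite{KMW26} recently proved that large rosy fields are bounded. For NTP$_2$ no statement of this form can hold. The Galois group of $\Q_p$ is not projective, and the NIP field $\mathbb{C}((\Gamma))$ is unbounded whenever $\Gamma/2\Gamma$ is infinite. In these examples a valuation is responsible, so a theorem about NTP$_2$ fields has to \emph{produce} something like a valuation. The general Galois-theoretic result known so far is due to Chernikov, Kaplan and Simon \cite{CKS15}: an NTP$_2$ field has finitely many Artin--Schreier extensions.

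We prove two theorems about an arbitrary large field $K$ with NTP$_2$ theory, in any characteristic.

The first (Theorem~\ref{main definable}) applies when $\Gal(K)$ is not projective, or when some finite separable extension of $K$ has infinitely many solvable Galois extensions of the same degree. It says that \emph{$K$ then carries a definable non-discrete Hausdorff field topology and has the strict order property}. Moreover, the \'etale-open topology of the monster model refines the topology of a non-trivial valuation. Behind this lies a form of Hensel's lemma for radicals, valid up to a finite group (Corollary~\ref{hensel}). Its proof rests on a property of all NTP$_2$ theories (Theorem~\ref{pairs}): a definable family of equivalence relations cannot group an indiscernible sequence into arbitrarily many consecutive pairs.

The second (Theorem~\ref{main invariant}) covers all finite extensions. It says that \emph{$\Gal(K)$ is small and projective, unless the infinitesimals of the \'etale-open topology lie in the maximal ideal of a proper local subring of the monster model, invariant over a small model}. In the latter case $K$ has SOP$_n$ for every $n\geq 3$.

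Among the consequences are the following.
\begin{enumerate}
\item For each $n\geq3$, the Galois groups of large fields which are NTP$_2$ and NSOP$_n$ are exactly those of simple PAC fields (Corollary~\ref{groups}). This contains the theorem of Pillay and Walsberg quoted above.
\item If the Galois group of an NTP$_2$ field is pro-$p$, then it is free of finite rank or the field has a definable field topology (Corollary~\ref{prop}).
\end{enumerate}
We obtain the invariant ring, but not a definable topology, when smallness fails only because of non-solvable extensions. We also do not show that the topology comes from a definable valuation, or that the remaining fields are PAC; see Section~\ref{questions}.

Some of the ingredients have earlier sources. The open sets attached to field extensions are those used in \cite{JTWY24,PW23}. Building a topology from infinitesimals follows Johnson \cite{Joh18}, and topologies attached to multiplicative subgroups were studied for NIP fields by Dupont, Hasson and Kuhlmann \cite{DHK19}, following Koenigsmann. Theorem~\ref{pairs} plays the role of the chain condition for subgroups in \cite{CKS15}. Finally, every large field is elementarily equivalent to the fraction field of a proper henselian local subring \cite{JWY25}, so the content of our conclusions lies in the words \emph{definable} and \emph{invariant}.

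\section{Preliminaries}

This section fixes conventions and collects the results that we quote.

\begin{notation}
Definable means definable with parameters. For a field $K$, we write $\K$ for a monster model of its theory, with $K\preceq\K$, and $M,N$ for small elementary substructures. We write $\Gal(K)$ for the absolute Galois group and $K^{\times m}$ for the group of non-zero $m$-th powers. A profinite group is \emph{small} if it has finitely many open subgroups of each index, so $K$ is bounded iff $\Gal(K)$ is small. A \emph{field topology} is always non-discrete and Hausdorff. It is \emph{definable} if $0$ has a uniformly definable basis of neighbourhoods.
\end{notation}

\subsection{Tree and order properties}

\begin{definition}
A formula $\phi(x;y)$ has \emph{TP$_2$} if there are $k<\omega$ and an array $(b_{ij})_{i,j<\omega}$ such that every row $\set{\phi(x;b_{ij})\mid j<\omega}$ is $k$-inconsistent, and every path $\set{\phi(x;b_{i\eta(i)})\mid i<\omega}$, for $\eta:\omega\to\omega$, is consistent. A theory is \emph{NTP$_2$} if no formula has TP$_2$.

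A theory has the \emph{strict order property} if some uniformly definable family of sets contains an infinite chain under strict inclusion. For $n\geq3$, it has \emph{SOP$_n$} if some definable binary relation has no directed $n$-cycle and holds on all increasing pairs of an infinite sequence.
\end{definition}

The absence of each of these properties passes to interpretable structures. Simple theories have none of them.

\subsection{Large fields and the \'etale-open topology}

A field $K$ is \emph{large} if every smooth $K$-curve with a $K$-point has infinitely many. This is an elementary property \cite{Pop96}. For a $K$-variety $V$, an \emph{\'etale image} in $V(K)$ is a set $f(X(K))$, where $f:X\to V$ is an \'etale morphism of $K$-varieties. \'Etale images are existentially definable.

\begin{fact}[\cite{JTWY24}]\label{etale}
\'Etale images are closed under finite intersections and under preimages by morphisms. They form a basis of a topology on $V(K)$, the \emph{\'etale-open topology}, which refines the Zariski topology and makes all morphisms continuous. If $K$ is large, then every non-empty open subset of $K$ is infinite.
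\end{fact}

We need two standard families of \'etale images.

\begin{lemma}\label{images}
Let $L/K$ be a separable extension of degree $n$.
\begin{enumerate}
\item If $\ch(K)\nmid m$ and $p_1,\dots,p_k\in L[X]$, then the set of $x\in K$ with $p_i(x)\in L^{\times m}$ for all $i$ is an \'etale image in $K$.
\item The set $U_L$ of $a\in K^n$ such that $X^n+a_{n-1}X^{n-1}+\dots+a_0$ is the minimal polynomial of a generator of $L/K$ is a non-empty \'etale image in $K^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $L$ with the set of $K$-points of the Weil restriction $R$ of $\A^1_L$. Over the separable closure, $R$ is $\A^n$ with coordinates $\theta_1,\dots,\theta_n$ indexed by the embeddings of $L$. The $m$-th power map $R\to R$ is \'etale where all $\theta_i\ne0$, so $L^{\times m}$ is an \'etale image. Each $p_i$ defines a morphism $\A^1\to R$, which gives (1). The characteristic polynomial map $R\to\A^n$ sends $\theta$ to the coefficients of $\prod_i(X-\theta_i)$. It is \'etale on the open subvariety where the $\theta_i$ are distinct, and the $K$-points of this subvariety are the generators of $L/K$. This gives (2).
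\end{proof}

\subsection{Galois groups and valuations}

Let $\ell$ be a prime and $L$ a field with a fixed primitive $\ell$-th root of unity. For $a,b\in L^\times$, let $(a,b)$ be the Brauer class of the corresponding cyclic algebra of degree $\ell$, written additively. This \emph{symbol} is bimultiplicative, antisymmetric and killed by $\ell$, and it satisfies $(a,-a)=0$ and $(a,1-a)=0$ for $a\neq1$. The condition $(a,b)=0$ is first-order. See \cite{GS06}.

\begin{fact}\label{projective}
If $\Gal(K)$ is not projective, then there are a prime $\ell\neq\ch(K)$ and a finite separable extension $L/K$, containing a primitive $\ell$-th root of unity, over which some symbol $(a,b)$ is non-zero.
\end{fact}

\begin{proof}
A profinite group is projective iff its cohomological dimension is at most $1$, and $\mathrm{cd}_p\Gal(K)\le1$ for $p=\ch(K)$; see \cite{Ser97}. So for some $\ell\ne\ch(K)$, an $\ell$-Sylow subgroup $P$ has $H^2(P,\mathbb{Z}/\ell)\neq0$. This group is the direct limit of the $\ell$-torsion of the Brauer groups of the finite extensions of $K(\mu_\ell)$ fixed by $P$. By the Merkurjev--Suslin theorem \cite{GS06}, these are generated by symbols.
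\end{proof}

\begin{fact}[{\cite[Theorem 3.1]{CKS15}}]\label{AS}
An NTP$_2$ field of positive characteristic has only finitely many Artin--Schreier extensions.
\end{fact}

\begin{fact}[Chevalley, {\cite[Theorem 3.1.1]{EP05}}]\label{chevalley}
A proper ideal of a subring of a field $L$ is contained in the maximal ideal of a valuation ring of $L$.
\end{fact}

\section{Equivalence relations in NTP$_2$ theories}

Throughout this section we work in a monster model of an arbitrary complete theory $T$. We fix a formula $E(x,x';y)$ such that $E_b:=E(x,x';b)$ is an equivalence relation for every $b$. Any parameters in $E$ are added to the language.

A \emph{word} is a finite sequence $w=w_1\cdots w_n$ of positive integers, and a \emph{subword} is any subsequence. Say that $b$ \emph{realizes $w$ on} $(c_1,\dots,c_n)$ if $E_b(c_i,c_j)$ holds exactly when $w_i=w_j$.

\begin{theorem}\label{pairs}
Let $(a_t)_{t\in\Q}$ be an indiscernible sequence. Suppose that for every $m$, some $b$ realizes the word $1122\cdots mm$ on $(a_1,\dots,a_{2m})$. Then $T$ has TP$_2$.
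\end{theorem}

\begin{proof}
Assume that $T$ is NTP$_2$. Call a word $w$ \emph{abundant} if for every $n$, and all increasing $|w|$-tuples $\bar t_1<\dots<\bar t_n$ from $\Q$, a single $b$ realizes $w$ on each of $a_{\bar t_1},\dots,a_{\bar t_n}$. Nothing is required about pairs taken from different tuples. Subwords of abundant words are abundant. By hypothesis and indiscernibility, $1122\cdots mm$ is abundant for all $m$.

\begin{claim}
If a concatenation $uvu'$ is abundant and every letter of $v$ occurs in $uu'$, then $uvvu'$ is abundant.
\end{claim}

Fix $n$, and choose disjoint open intervals $Q_{i,s}\subseteq\Q$ for $i<\omega$ and $s<n$, ordered lexicographically. In each $Q_{i,s}$ choose increasing tuples
\[
\bar p_{i,s}<\bar q_{i,s,0}<\bar q_{i,s,1}<\dots<\bar p'_{i,s},
\]
where $\bar p_{i,s}$, $\bar q_{i,s,j}$ and $\bar p'_{i,s}$ have lengths $|u|$, $|v|$ and $|u'|$. Let $\theta_{ij}(y)$ say that for every $s<n$, $y$ realizes $uvu'$ on the tuple indexed by $\bar p_{i,s}\bar q_{i,s,j}\bar p'_{i,s}$. These are instances of one formula. Every path is consistent, because $uvu'$ is abundant. The parameters in each row form an indiscernible sequence, and all rows have the same type. So if row $0$ were inconsistent, all rows would be $k$-inconsistent for one $k$, and we would have TP$_2$.

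Hence some $b$ satisfies $\theta_{00}\wedge\theta_{01}$. Each element indexed by $\bar q_{0,s,0}$ or $\bar q_{0,s,1}$ is $E_b$-equivalent to an element indexed by $\bar p_{0,s}\bar p'_{0,s}$ which carries the same letter. By transitivity, $b$ realizes $uvvu'$ on the tuple indexed by $\bar p_{0,s}\bar q_{0,s,0}\bar q_{0,s,1}\bar p'_{0,s}$, for every $s<n$. By indiscernibility, this proves the claim.

Now fix $m$, and for $1\le j\le m$ let
\[
w^{(j)}=(1\cdots j)(1\cdots j)\,(j+1)(j+1)\cdots mm.
\]
The word $w^{(1)}$ is abundant. Suppose that $w^{(j)}$ is abundant and $j<m$. Write $w^{(j)}=uvu'$ with $u=1\cdots j$ and $v=1\cdots j(j+1)$. The claim applies, and $w^{(j+1)}$ is a subword of $uvvu'$. By induction, $w^{(m)}=(1\cdots m)^2$ is abundant. Applying the claim repeatedly with $u=v=1\cdots m$, every power of $1\cdots m$ is abundant. Hence every word is abundant.

Given $n$ and $m$, choose distinct terms $c_\eta$ of the sequence, indexed by $\eta\in m^n$. For each $i<n$ there is $b_i$ such that $E_{b_i}(c_\eta,c_\nu)$ holds iff $\eta(i)=\nu(i)$. Let $d_j=c_{(j,\dots,j)}$. In the $n\times m$ array of formulas $E(x,d_j;b_i)$, the rows are $2$-inconsistent and the path $\eta$ is realized by $c_\eta$. By compactness $T$ has TP$_2$, a contradiction.
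\end{proof}

We will use the theorem in the following finite form.

\begin{corollary}\label{intervals}
Suppose that for every $m$ there is $r$ such that for every $h$ there are $a_0,\dots,a_{h-1}$ with the following property. For each partition of $\set{0,\dots,h-1}$ into $m$ non-empty intervals, there is $b$ such that
\begin{enumerate}
\item the $a_t$ with $t$ in any one interval lie in at most $r$ classes of $E_b$, and
\item $a_t$ and $a_{t'}$ are $E_b$-inequivalent whenever $t$ and $t'$ lie in different intervals.
\end{enumerate}
Then $T$ has TP$_2$.
\end{corollary}

\begin{proof}
Let $\theta_m(x_1,\dots,x_{2m})$ say that some $y$ realizes $1122\cdots mm$ on $(x_1,\dots,x_{2m})$. Given $m(r+1)$ indices below $h$, choose a partition with $r+1$ of them in each interval. By the pigeonhole principle, some increasing $2m$-tuple of these indices gives a tuple satisfying $\theta_m$. By Ramsey's theorem and compactness, there is an indiscernible sequence on which some, hence every, increasing tuple satisfies $\theta_m$. It then satisfies $\theta_{m'}$ for all $m'\le m$. By compactness, one indiscernible sequence satisfies all the $\theta_m$, and Theorem~\ref{pairs} applies.
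\end{proof}

\section{Multiplicative subgroups and definable topologies}

Here $\F$ is any sufficiently saturated infinite field, possibly with extra structure. It need not be large. We isolate a relation between two subgroups of $\F^\times$ which gives rise to a definable field topology, and then show that NTP$_2$ supplies such subgroups. The letters $H,H'$ denote definable subgroups of $\F^\times$, and $N\preceq\F$ is always a small model over which the subgroups under discussion are defined.

\subsection{Absorption}

\begin{definition}
For $X\subseteq\F$, let
\[
P_H(X)=\set{y\in\F\mid 1+xy\in H\text{ for all }x\in X}.
\]
Say that $H$ is \emph{thick} if $P_H(F)\neq\set{0}$ for every finite $F\subseteq\F$.
\end{definition}

The set $P_H(N)$ is type-definable, contains $0$ and decreases as $N$ grows. If $H$ is thick, then $P_H(N)\neq\set{0}$ by saturation.

\begin{lemma}\label{basic}
Let $\varepsilon\in P_H(N)$ and $\mu\in N$.
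\begin{enumerate}
\item $\mu\varepsilon\in P_H(N)$, and $\mu+\varepsilon\in\mu H$ if $\mu\ne0$.
\item $\varepsilon/(1+\mu\varepsilon)\in P_H(N)$.
\item If $H\leq H'\neq\F^\times$ and $\delta\in P_{H'}(N)$, then $1+\delta+\varepsilon\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (1) is immediate. Point (2) follows from the identity
\begin{equation}\label{identity}
1+(\lambda+\mu)x=(1+\mu x)\Bigl(1+\lambda\frac{x}{1+\mu x}\Bigr).
\end{equation}
For (3), suppose that $\delta=-1-\varepsilon$. For $\lambda\in N\setminus\set{1}$, the element $1+\lambda\delta=(1-\lambda)-\lambda\varepsilon$ lies both in $H'$ and in $(1-\lambda)H$. So $N^\times\subseteq H'$, and $H'=\F^\times$ by elementarity.
\end{proof}

\begin{definition}
Say that $H'$ \emph{absorbs} $H$ if $H\le H'\ne\F^\times$ and, for some $N$,
\[
1+P_{H'}(N)+P_H(N)\subseteq H'.
\]
\end{definition}

\begin{proposition}\label{ring}
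Suppose that $H$ is thick and $H'$ absorbs $H$. Then there are a subring $\Lambda\subseteq\F$, a non-zero $\varepsilon\in\Lambda$, a finite set $F\subseteq\F$ and a definable set $B$ such that
\begin{enumerate}
\item $1+\varepsilon\Lambda\subseteq H'\cap\Lambda^\times$, and in particular $1\notin\varepsilon\Lambda$;
\item $\set{1}\cup P_H(F)\cup\varepsilon\Lambda\subseteq B\subseteq\Lambda$.
\end{enumerate}
The sets $aB$, for $a\in\F^\times$, form a basis of neighbourhoods of $0$ for a field topology in which $H'$ is open. Moreover, $\F$ has the strict order property.
\end{proposition}

\begin{proof}
Take $N$ witnessing absorption, and put
\[
S=P_H(N),\qquad S'=P_{H'}(N),\qquad \Lambda=P_{H'}(S').
\]
We first check that $\Lambda$ is a ring. Clearly $N\subseteq\Lambda$. Let $\lambda\in\Lambda$ and $\delta\in S'$. For $\mu\in N$, Lemma~\ref{basic}(2) and \eqref{identity} give $1+(\lambda+\mu)\delta\in H'$. Reading \eqref{identity} with $\lambda$ and $\mu$ exchanged, this says that $\delta/(1+\lambda\delta)\in S'$. One more use of \eqref{identity} gives $1+(\lambda'+\lambda)\delta\in H'$ for all $\lambda'\in\Lambda$. So $\Lambda$ is closed under addition. Since $NS'\subseteq S'$, we have $\lambda\delta\in S'$, so $\Lambda$ is closed under multiplication as well.

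Next we show that $S\subseteq\Lambda$. For $\sigma\in S$ and $\delta\in S'$, absorption gives
\[
1+\frac{\delta}{1+\sigma}=\frac{1+\delta+\sigma}{1+\sigma}\in H',
\]
so $(1+\sigma)^{-1}\in\Lambda$. Applying this to $-\sigma/(1+\sigma)\in S$ in place of $\sigma$, we get $1+\sigma\in\Lambda$.

Fix a non-zero $\varepsilon\in S$. Let $\lambda\in\Lambda$ and $\delta\in S'$. By absorption, $(1+\delta+\mu\varepsilon)/(1+\delta)\in H'$ for every $\mu\in N$, which means that $\varepsilon/(1+\delta)\in S'$. Hence
\[
1+\delta+\varepsilon\lambda=(1+\delta)\Bigl(1+\lambda\frac{\varepsilon}{1+\delta}\Bigr)\in H'.
\]
Taking $\delta=0$ gives $1+\varepsilon\lambda\in H'$. Dividing, $1+\delta/(1+\varepsilon\lambda)\in H'$ for all $\delta\in S'$, so $(1+\varepsilon\lambda)^{-1}\in\Lambda$. This proves (1).

Since $S\subseteq\Lambda$, we have $1+xy\in H'$ for all $x\in S$ and $y\in S'$. By compactness there is a finite $F\subseteq N$, with $1\in F$, such that this holds for all $x\in P_H(F)$ and all $y\in W:=P_{H'}(F)$. Let $B=P_{H'}(W)$, a definable set. Then $1\in B$ and $P_H(F)\subseteq B$. As $S'\subseteq W$, we have $B\subseteq\Lambda$. As $N\varepsilon\subseteq S\subseteq B$, we have $\varepsilon W\subseteq S'$, and therefore $\varepsilon\Lambda\subseteq B$. This proves (2).

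For $x\in\F$, thickness gives $y\neq0$ in $P_H(F\cup xF)$, and then $y,xy\in P_H(F)\subseteq\Lambda$. So $\F$ is the fraction field of $\Lambda$, and the sets $a\Lambda$ with $a\neq0$ form a basis at $0$ for a non-discrete ring topology. It is Hausdorff because $a\notin a\varepsilon\Lambda$. By (1), $(1+a\varepsilon\Lambda)^{-1}\subseteq1+a\Lambda$ for $a\in\Lambda$, so inversion is continuous. Also by (1), $H'$ is open. By (2), the sets $aB$ form a basis at $0$ for the same topology. Finally $\varepsilon B\subseteq\varepsilon\Lambda\subseteq B\setminus\set{1}$, so the sets $\varepsilon^nB$ are strictly decreasing.
\end{proof}

\subsection{Absorption in NTP$_2$ fields}

\begin{theorem}\label{absorption}
Suppose that $\F$ is NTP$_2$ and that $\F^\times/H$ is an infinite torsion group. Then $H$ is absorbed by some $H'$ with $[H':H]$ finite.
\end{theorem}

\begin{proof}
Call a subgroup $H'\geq H$ \emph{admissible} if $[H':H]$ is finite. Admissible groups are definable and proper. Assume that none of them absorbs $H$. We will contradict Corollary~\ref{intervals} for the family of equivalence relations
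\[
E_b(x,x')\iff x+b\in(x'+b)H.
\]
For admissible $H'$, let $D(H',N)\subseteq\F^\times/H$ be the set of cosets which meet $1+P_{H'}(N)+P_H(N)$. By Lemma~\ref{basic}(3) and our assumption, $D(H',N)\not\subseteq H'/H$.

Fix $m\geq2$. We choose admissible groups $H_0\geq H_1\geq\dots\geq H_m$ and a model $N_0$ over which they are defined. For every $N\supseteq N_0$ and $1\le i<m$, we also choose elements
\begin{equation}\label{choice}
\delta\in P_{H_i}(N),\qquad\varepsilon\in P_H(N),\qquad u=1+\delta+\varepsilon\neq0.
\end{equation}
There are two cases.

\emph{Case 1: for some admissible $H'$, the set $D(H',N)$ is infinite for all $N$.} Let every $H_i$ be $H'$. By saturation, we can choose \eqref{choice} so that $u\notin N^\times H'$.

\emph{Case 2: otherwise.} For each admissible $H'$, the set $D(H',N)$ is then finite and constant for all sufficiently large $N$. Let $H'^+$ be the group generated by $H'$ and these finitely many cosets. It is admissible, since $\F^\times/H$ is torsion. Put $H_m=H$ and $H_{i-1}=H_i^+$, and take $N_0$ large enough for all these groups. We can choose \eqref{choice} so that $u\in H_{i-1}\setminus H_i$.

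Let $r=[H_1:H]$, and fix $h$. A partition $\pi$ of $\set{0,\dots,h-1}$ into $m$ non-empty intervals is given by cut points $0<t_1^\pi<\dots<t_{m-1}^\pi$, the least elements of all intervals but the first. List all pairs $(\pi,i)$ with $1\le i<m$ as $(\pi_s,i_s)$, for $s=1,\dots,q$, in such a way that $t_s:=t_{i_s}^{\pi_s}$ is non-decreasing in $s$.

We define $N_s,\delta_s,\varepsilon_s,u_s$ by recursion on $s$. Let $N_s\supseteq N_{s-1}$ contain all elements chosen so far, and put
\[
y_s=1+\sum_{s'<s}\varepsilon_{s'}+\sum_{s'<s,\ \pi_{s'}=\pi_s}\delta_{s'}\in N_s.
\]
Take $\delta,\varepsilon,u$ from \eqref{choice} for $N_s$ and $i_s$, and set $\delta_s=y_s\delta$, $\varepsilon_s=y_s\varepsilon$ and $u_s=u$. Then
\[
\delta_s\in P_{H_{i_s}}(N_s),\qquad\varepsilon_s\in P_H(N_s),\qquad y_s+\delta_s+\varepsilon_s=y_su_s.
\]
Finally, let
\[
a_t=1+\sum_{s:\ t_s\le t}\varepsilon_s,\qquad b_\pi=\sum_{s:\ \pi_s=\pi}\delta_s.
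\]

Fix $\pi$ and $t$. We compute $a_t+b_\pi$ by starting from $1$ and adding the terms in order of $s$. The partial sum $z$ before stage $s$ lies in $N_s$, and is non-zero by induction. At stage $s$, either nothing is added or one of the following happens.
\begin{itemize}
\item Only $\varepsilon_s$ is added. By Lemma~\ref{basic}(1), this multiplies $z$ by an element of $H$.
\item Only $\delta_s$ is added, so $\pi_s=\pi$ and $t_s>t$. This multiplies $z$ by an element of $H_{i_s}$.
\item Both are added, so $\pi_s=\pi$ and $t_s\leq t$. Then every earlier $\varepsilon_{s'}$ has been added too, so $z=y_s$, and $z$ is multiplied by $u_s$.
\end{itemize}
Write $v_i=u_s$ when $(\pi_s,i_s)=(\pi,i)$, and number the intervals of $\pi$ from $0$ to $m-1$. We have shown that, for $t$ in interval $j$,
\[
a_t+b_\pi\in v_1\cdots v_j\,H_{j+1}.
\]
So the $a_t$ from one interval lie in at most $r$ classes of $E_{b_\pi}$. To see that intervals $j<j'$ share no class, it is enough to check that $v_{j+1}\cdots v_{j'}\notin H_{j+1}$. In Case 1 this holds because $v_{j'}\notin N_s^\times H'$ for a model $N_s$ containing $v_1,\dots,v_{j'-1}$. In Case 2 it holds because $v_{j+1}\notin H_{j+1}$, while $v_i\in H_{i-1}\le H_{j+1}$ for $i\ge j+2$.

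As $r$ does not depend on $h$, Corollary~\ref{intervals} gives TP$_2$, a contradiction.
\end{proof}

\section{Solvable extensions and projectivity}

We now apply the previous section to groups of powers in the finite extensions of a large field. From here on, $K$ is a large field in the language of rings. This loses nothing, since NTP$_2$ passes to reducts. For a finite separable extension $L/K$, write $\LL=L\otimes_K\K$. It is a saturated elementary extension of $L$, interpretable in $\K$.

\begin{lemma}\label{descent}
Let $L/K$ be finite separable and $\ch(K)\nmid m$. Suppose that a definable group $H$ with $\LL^{\times m}\le H\le\LL^\times$ is absorbed by some $H'$. Then:
\begin{enumerate}
\item $K$ has a definable field topology, coarser than the \'etale-open topology;
\item $K$ has the strict order property;
\item some \'etale image in $\K$ containing $0$ lies in the maximal ideal of a valuation ring of $\K$.
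\end{enumerate}
\end{lemma}

\begin{proof}
For finite $F\subseteq\LL$, let $U(F)=\K\cap P_{\LL^{\times m}}(F)$. By Lemma~\ref{images}(1), this is an \'etale image in $\K$. It contains $0$, so it is infinite by Fact~\ref{etale}. Hence $H$ is thick, and Proposition~\ref{ring} applies to $\LL$. This gives (2). Let $\Lambda,\varepsilon,F,B$ be as in that proposition.

The sets $aB\cap\K$, for $a\in\LL^\times$, form a definable basis at $0$ for the topology induced on $\K$. Since $U(a^{-1}F)\subseteq aB\cap\K$, this topology is coarser than the \'etale-open topology, and in particular is non-discrete. These inclusions, and the statement that the sets $aB$ define a field topology, are first-order conditions on $F$ and on the parameters of $B$. So they can be satisfied in $L$, which gives (1).

Finally, $U(\varepsilon^{-1}F)$ is contained in the proper ideal $\varepsilon\Lambda$ of $\Lambda$. Apply Fact~\ref{chevalley} and restrict the valuation to $\K$ to get (3).
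\end{proof}

The valuation in (3) is non-trivial and its maximal ideal is \'etale-open. So the \'etale-open topology of $\K$ refines its topology.

Theorem~\ref{absorption} provides absorption when there are infinitely many power classes. When there are finitely many, a non-trivial symbol does the same, without any use of NTP$_2$.

\begin{lemma}\label{radical}
Let $L/K$ be finite separable and contain a primitive $\ell$-th root of unity, with $\ell$ prime. Suppose that $L^\times/L^{\times\ell}$ is finite and that some symbol over $L$ is non-zero. Then
\[
H=\set{x\in\LL^\times\mid (x,a)=0\text{ for all }a\in\LL^\times}
\]
is a definable group which contains $\LL^{\times\ell}$ and absorbs itself.
\end{lemma}

\begin{proof}
The group $H$ is a finite union of cosets of $\LL^{\times\ell}$, each of which meets $L$. It is proper, since a non-zero symbol stays non-zero in an elementary extension. We show that $N=L$ witnesses absorption. Let $\delta,\varepsilon\in P_H(L)$ and $z=1+\delta+\varepsilon$, which is non-zero by Lemma~\ref{basic}(3). It is enough to show that $(z,a)=0$ for every $a\in L^\times$.

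By Lemma~\ref{images}(1) and Fact~\ref{etale}, there is $e\in K^\times$ with $1+ae^\ell\in L^{\times\ell}$. Put
\[
x=1+ae^\ell+\delta,\qquad y=-ae^\ell+\varepsilon.
\]
Then $x+y=z$, and Lemma~\ref{basic}(1) gives $x\in H$ and $y\in-aH$. Hence
\[
0=(x/z,y/z)=-(z,y/z)=-(z,-a/z)=-(z,a)+(z,-z)=-(z,a).\qedhere
\]
\end{proof}

\begin{theorem}\label{main definable}
Let $K$ be a large NTP$_2$ field. Suppose that $\Gal(K)$ is not projective, or that some finite separable extension of $K$ has infinitely many solvable Galois extensions of the same degree. Then:
\begin{enumerate}
\item $K$ has a definable field topology, coarser than the \'etale-open topology;
\item $K$ has the strict order property;
\item some \'etale image in $\K$ containing $0$ lies in the maximal ideal of a valuation ring of $\K$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $L^\times/L^{\times\ell}$ is infinite for some finite separable $L/K$ and some prime $\ell\ne\ch(K)$, apply Theorem~\ref{absorption} to $H=\LL^{\times\ell}$, and then Lemma~\ref{descent}.

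Suppose that all these quotients are finite. By Kummer theory over $L(\mu_\ell)$, and by Fact~\ref{AS}, every finite separable $L/K$ has finitely many cyclic extensions of each prime degree. A solvable Galois extension is a tower of such extensions, so $L$ has finitely many solvable Galois extensions of each degree. By hypothesis, $\Gal(K)$ is then not projective. Conclude by Fact~\ref{projective} and Lemmas~\ref{radical} and~\ref{descent}.
\end{proof}

\begin{corollary}\label{hensel}
Let $K$ be a large NTP$_2$ field and $\ch(K)\nmid m$. Either $K^\times/K^{\times m}$ is finite, or $K$ has a definable field topology in which some neighbourhood of $1$ meets only finitely many cosets of $K^{\times m}$.
\end{corollary}

\begin{proof}
If the quotient is infinite, Theorem~\ref{absorption} and Proposition~\ref{ring} give such a topology on $\K$, the neighbourhood being $H'$. The statement passes to $K$ by elementarity.
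\end{proof}

\begin{remark}
The NTP$_2$ hypothesis cannot be dropped from Theorem~\ref{main definable}. An $\omega$-free PAC field is large and has infinitely many quadratic extensions, but it is NSOP$_1$ \cite{CR16}. Nor can largeness be dropped, granting the recently announced proof of the geometric Lang conjecture. From that conjecture, Conant, Freitag, Terry, Tran, Walsberg and Ye \cite{CFTTWY26} construct a stable field with infinitely many quadratic extensions.
\end{remark}

\section{Infinitesimals and boundedness}

Non-solvable extensions are not governed by a multiplicative subgroup, so they need a different argument. We will show that, in an NTP$_2$ field, a large family of disjoint open sets produces families of disjoint sets which are open in ever stronger senses. This prevents the infinitesimals from generating the field.

\subsection{The ring of infinitesimals}

\begin{definition}
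For $M\preceq\K$, let $I_M$ be the intersection of all sets $f(X(\K))$ containing $0$, where $f:X\to\A^1$ is \'etale and defined over $M$. Let $J_M$ be the set of finite sums of non-empty products of elements of $I_M$. Say that $K$ has \emph{proper infinitesimals} if $1\notin J_M$ for some $M$.
\end{definition}

The set $I_M$ is type-definable over $M$ and decreases as $M$ grows. By Fact~\ref{etale} and saturation, $MI_M=I_M\neq\set{0}$. So $J_M$ is an $M$-subspace of $\K$ closed under multiplication.

\begin{proposition}\label{proper}
Suppose that $1\notin J_M$, and let
\[
\m_M=\set{a/(1+b)\mid a,b\in J_M},\qquad R_M=M+\m_M.
\]
Then $R_M$ is a local ring with maximal ideal $\m_M\supseteq I_M$. It is a proper subring of $\K$, has fraction field $\K$, and is invariant under $\mathrm{Aut}(\K/M)$. Moreover, $K$ has SOP$_n$ for every $n\ge3$.
\end{proposition}

\begin{proof}
The ideal $J_M$ of the ring $M+J_M$ has quotient $M$, and $R_M$ is the localization at this ideal. It is clearly invariant, and it is not a field since $I_M\ne\set{0}$. Given $x\in\K$, take $N\supseteq M$ containing $x$, and a non-zero $\varepsilon\in I_N$. Then $\varepsilon,x\varepsilon\in I_M$, so $x$ lies in the fraction field.

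The last assertion is proved in the manner of the appendix of \cite{PW23}. By compactness, there is an \'etale image $U\ni0$ such that no product of $n$ elements of $U$ equals $1$. So the relation $x\ne0\wedge y\in xU$ has no $n$-cycle. By Fact~\ref{etale}, we can choose recursively non-zero elements $a_j\in\bigcap_{i<j}a_iU$. The relation holds on all increasing pairs of this sequence.
\end{proof}

Fix $d\geq3$ and let $G=\SL_d(\K)$, with its \'etale-open topology. Translations, conjugations and inversion are homeomorphisms of $G$. For $V\subseteq G$, write $V^k$ for the set of products of $k$ elements of $V$.

\begin{lemma}\label{generation}
If $K$ does not have proper infinitesimals, then there is $k$ such that $V^k=G$ for every neighbourhood $V$ of the identity.
\end{lemma}

\begin{proof}
For $0\in U\subseteq\K$, let $U^{[r]}$ be the set of sums of $r$ terms, each a product of between $1$ and $r$ elements of $U$. Suppose that for every $r$ there is an \'etale image $U_r\ni0$ with $1\notin U_r^{[r]}$. Then $1\notin J_M$ for any $M$ over which all the corresponding morphisms are defined, contrary to the hypothesis. So there is $r$ such that $1\in U^{[r]}$ for every open $U\ni0$. Given $a\in\K^\times$, apply this to $U\cap a^{-1}U$, and multiply the first factor of each term by $a$. We get $a\in U^{[r]}$. Hence $U^{[r]}=\K$.

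We may assume that $V$ is open and $V=V^{-1}$. Let $e_{ij}(x)$ denote the elementary matrices, and let $U$ be the open set of those $x$ with $e_{ij}(x)\in V$ for all $i\ne j$. For distinct $i,j,l$ we have
\[
e_{ij}(x+y)=e_{ij}(x)e_{ij}(y),\qquad e_{ij}(xy)=[e_{il}(x),e_{lj}(y)].
\]
Since $d\ge3$ and $U^{[r]}=\K$, every elementary matrix lies in $V^{r4^r}$. By Gaussian elimination, every element of $G$ is a product of a number of elementary matrices bounded in terms of $d$.
\end{proof}

\subsection{Disjoint families}

\begin{definition}
A definable set $X\subseteq G$ is \emph{$k$-open} if for every $x\in X$ there is a neighbourhood $V$ of the identity with $xV^k\subseteq X$. Let $(\mathrm{D}_k)$ be the statement that some formula has, for every $m$, a family of $m$ instances which define pairwise disjoint non-empty $k$-open sets.
\end{definition}

Definable open sets are $1$-open. The $k$-open sets are closed under finite intersections and left translations. If $X$ and $Y$ are $k$-open, then $XY^{-1}$ is $2k$-open. Indeed, for $x\in X$, $y\in Y$ and a small enough symmetric $V$,
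\[
XY^{-1}\supseteq xV^{2k}y^{-1}=xy^{-1}(yVy^{-1})^{2k}.
\]

\begin{lemma}\label{helly}
Suppose that $(\mathrm{D}_k)$ fails. For every formula $\psi$ and all $n,m\geq1$ there is $m'$ with the following property. If $(Z_\eta)_{\eta\in (m')^n}$ are non-empty $k$-open sets defined by instances of $\psi$, then there are sets $A_1,\dots,A_n\subseteq m'$ of size $m$ with
\[
\bigcap_{\eta\in A_1\times\dots\times A_n}Z_\eta\neq\emptyset.
\]
\end{lemma}

\begin{proof}
Let $n=1$. The case $m=1$ is trivial, so it is enough to pass from $m$ to $2m$. As $(\mathrm{D}_k)$ fails, there is $q$ such that no $q$ non-empty $k$-open sets, each an intersection of $m$ instances of $\psi$, are pairwise disjoint. Take $q$ disjoint blocks of indices, each large enough to contain $m$ sets with non-empty intersection. Two of the resulting $q$ intersections meet.

To pass from $n$ to $n+1$, restrict the first $n$ coordinates to a fixed range, large enough for the case $n$. For each value of the last coordinate we get a box $A_1\times\dots\times A_n$ over which the intersection is non-empty. If $m'$ is large, the same box occurs for many values. Apply the case $n=1$ to these intersections, which are instances of a conjunction of $m^n$ copies of $\psi$.
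\end{proof}

\begin{proposition}\label{doubling}
If $K$ is NTP$_2$, then $(\mathrm{D}_k)$ implies $(\mathrm{D}_{2k})$.
\end{proposition}

\begin{proof}
Let $\phi(x;y)$ witness $(\mathrm{D}_k)$, and suppose that $(\mathrm{D}_{2k})$ fails. An \emph{$(n,m)$-pattern} is an array $(X_{ij})_{i<n,j<m}$ of left translates of $k$-open instances of $\phi$, such that the sets in each row are pairwise disjoint and every cell $C_\eta=\bigcap_{i<n}X_{i\eta(i)}$ is non-empty. We show by induction on $n$ that $(n,m)$-patterns exist for all $m$. By compactness, $\phi(g^{-1}x;y)$ then has TP$_2$.

The case $n=1$ is $(\mathrm{D}_k)$. For the inductive step, take an $(n,m')$-pattern and pairwise disjoint non-empty $k$-open instances $(Y_j)_{j<m'}$ of $\phi$. The sets $C_\eta Y_j^{-1}$ are non-empty and $2k$-open. They are instances of a formula which depends on $n$ but not on $m'$. By Lemma~\ref{helly}, if $m'$ is large enough then there are sets $A_0,\dots,A_n$ of size $m$ and an element $g$ lying in $C_\eta Y_j^{-1}$ for all $(\eta,j)\in A_0\times\dots\times A_n$. For these indices, $C_\eta\cap gY_j\neq\emptyset$. Restrict row $i$ to $A_i$ and add the row $(gY_j)_{j\in A_n}$. This is an $(n+1,m)$-pattern.
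\end{proof}

\begin{theorem}\label{main invariant}
Let $K$ be a large NTP$_2$ field. Then $\Gal(K)$ is small and projective, or $K$ has proper infinitesimals. In the second case, $\K$ is the fraction field of a proper local subring which is invariant over a small model, and $K$ has SOP$_n$ for every $n\geq3$.
\end{theorem}

\begin{proof}
The last sentence is Proposition~\ref{proper}. Suppose that $K$ does not have proper infinitesimals. Then conclusion (3) of Theorem~\ref{main definable} fails, since it would place some $J_M$ inside a maximal ideal. So $\Gal(K)$ is projective.

Suppose that $K$ has infinitely many pairwise non-isomorphic separable extensions of degree $n$. Then $n\geq2$, and $\K$ has infinitely many such extensions $\LL$ as well. The sets $U_\LL\subseteq\K^n$ of Lemma~\ref{images}(2) are non-empty, open, pairwise disjoint and uniformly definable. Take $d=n+1$ and pull them back along the map
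\[
G\to\K^n,\qquad g\mapsto(g_{1,2},\dots,g_{1,n+1}),
\]
which is continuous and surjective. This shows that $(\mathrm{D}_1)$ holds. By Proposition~\ref{doubling}, $(\mathrm{D}_k)$ holds for arbitrarily large $k$. But by Lemma~\ref{generation}, for large $k$ the only non-empty $k$-open set is $G$. This contradiction shows that $\Gal(K)$ is small.
\end{proof}

\section{Applications}

We record what the two theorems give under further hypotheses, first on the theory and then on the field.

\subsection{Fields without order properties}

\begin{corollary}
Let $K$ be a large NTP$_2$ field without the strict order property. Then $\Gal(K)$ is projective, and every finite separable extension of $K$ has finitely many solvable Galois extensions of each degree. In particular, $K$ is not formally real.
\end{corollary}

\begin{proof}
This is Theorem~\ref{main definable}(2). Projective groups are torsion-free, whereas the Galois group of a formally real field contains an involution.
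\end{proof}

\begin{corollary}\label{groups}
Let $n\geq3$. For a profinite group $\mathcal G$, the following are equivalent:
\begin{enumerate}
\item $\mathcal G$ is the absolute Galois group of a large field which is NTP$_2$ and NSOP$_n$.
\item $\mathcal G$ is small and projective.
\item $\mathcal G$ is the absolute Galois group of a simple PAC field.
\end{enumerate}
\end{corollary}

\begin{proof}
$1\implies2$ is Theorem~\ref{main invariant}.

$2\implies3$: By a theorem of Lubotzky and van den Dries, every projective group is the absolute Galois group of a PAC field \cite[Corollary 23.1.2]{FJ08}. Bounded PAC fields are simple \cite{CP98}.

$3\implies1$: PAC fields are large, and simple theories are NTP$_2$ and NSOP$_n$.
\end{proof}

\subsection{Pro-$p$ Galois groups and Hilbertian fields}

In the next statement largeness is not assumed.

\begin{corollary}\label{prop}
Let $K$ be an NTP$_2$ field such that $\Gal(K)$ is a pro-$p$ group. Then $\Gal(K)$ is free pro-$p$ of finite rank, or $K$ has a definable field topology and the strict order property.
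\end{corollary}

\begin{proof}
By a theorem of Colliot-Th\'el\`ene and Jarden \cite{Jar03}, a field with pro-$p$ absolute Galois group is large. A projective pro-$p$ group is free, and its rank is finite if it has finitely many open normal subgroups of index $p$ \cite{Ser97}. Now apply Theorem~\ref{main definable}.
\end{proof}

\begin{corollary}
A large Hilbertian field has TP$_2$, or else has a definable field topology and the strict order property.
\end{corollary}

\begin{proof}
A Hilbertian field has infinitely many separable quadratic extensions \cite{FJ08}, so Theorem~\ref{main definable} applies if it is NTP$_2$.
\end{proof}

\section{Questions}\label{questions}

The first question concerns the gap between our two theorems.

\begin{question}
Does every unbounded large NTP$_2$ field have a definable field topology? By Theorem~\ref{main definable}, one may assume that the Galois group is projective and that every open subgroup has finitely many abelian quotients of each order.
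\end{question}

\begin{question}
Does Corollary~\ref{hensel} extend from radicals to all polynomials? That is, if a large NTP$_2$ field has infinitely many separable extensions of degree $n$, is there a definable field topology in which the monic polynomials near a given split separable one of degree $n$ have only finitely many splitting fields?
\end{question}

\begin{question}
Is every large NTP$_2$ field without proper infinitesimals PAC? This would imply the conjecture, discussed in \cite{PW23}, that large simple fields are PAC.
\end{question}

\end{document}
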